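\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hq}{\mathcal H_q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title[Tong's spectrum for all block lengths]{Tong's Spectrum for All Block Lengths and All Expanding $\alpha$-Rosen Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kraaikamp, Schmidt and Smeets bounded the minimum of consecutive approximation coefficients of the Rosen fractions, for block lengths in one arithmetic progression. We determine the best possible bound for every block length, every index $q\ge3$ and every expanding $\alpha$-Rosen map. This includes Nakada's $\alpha$-continued fractions for all $0<\alpha\le1$. For $\alpha\ge1/2$ and blocks of length at least $q/2$ we give the constants in closed form. In general their limit is given by a Sturmian or periodic sequence of digits. We also find exactly those $\alpha$ for which a Borel-type theorem holds with the Hurwitz constant of the Hecke group.
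\end{abstract}

\maketitle

\section{Introduction}

The regular continued fraction (RCF) attaches to an irrational number $x$ a sequence of convergents $p_n/q_n$, whose quality is measured by the approximation coefficients $\Theta_n=q_n^2|x-p_n/q_n|$. A single coefficient can be close to $1$, but by a theorem of Vahlen one of any two consecutive coefficients is below $1/2$. For three coefficients there is the following classical result; see \cite{IK}, and \cite{ABK} for recent refinements.

\begin{Theorem}[Borel]
Of any three consecutive RCF-approximation coefficients of an irrational number, one is smaller than $1/\sqrt5$. No smaller constant has this property.
\end{Theorem}

For the nearest integer continued fraction (NICF) no fixed number of coefficients suffices to get below $1/\sqrt5$. Instead, Tong \cite{T1,T2} found a sequence of constants, now called his spectrum.

\begin{Theorem}[Tong]
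Let $m\ge3$. Of any $m$ consecutive NICF-approximation coefficients of an irrational number, one is smaller than
$$
\frac1{\sqrt5}\Bigl(1+\Bigl(\frac{3-\sqrt5}2\Bigr)^{2m-1}\Bigr).
$$
No smaller constant has this property.
\end{Theorem}

Hartono and Kraaikamp \cite{HK} studied Tong's spectrum for semi-regular expansions by means of the natural extension. Kraaikamp, Schmidt and Smeets \cite{KSS1} carried their method over to the Rosen fractions \cite{R}, whose partial quotients are multiples of $\lambda=2\cos(\pi/q)$. They treat blocks of length $j(p-1)+2$ if $q=2p$, and of length $j(q-2)+2$ if $q$ is odd. The limiting constant is the Hurwitz constant of the Hecke group $G_q$, found by Haas and Series \cite{HS}:
$$
\Hq=\frac{\rho}{1+\rho^2},\qquad
\rho=\begin{cases}1&\text{if $q$ is even,}\\
\text{the positive root of }\rho^2+(2-\lambda)\rho=1&\text{if $q$ is odd.}\end{cases}
$$

Kraaikamp and Smeets \cite{KS} went on to the $\alpha$-Rosen fractions of \cite{DKS}, for $1/2\le\alpha\le1/\lambda$. Here the remainders are taken in the interval $[-b,a)$, where
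$$
a=\alpha\lambda,\qquad b=\lambda-a .
$$
The value $\alpha=1/2$ gives the Rosen fractions, and $q=3$ gives Nakada's $\alpha$-expansions \cite{N}. For even $q$, the bounds of \cite{KS} concern the same block lengths as before, with $j$ beyond an unspecified threshold. That paper also treats odd $q$, where it finds a finite spectrum for $a>\rho$. It concludes that $\Theta_n\le\Hq$ infinitely often whenever $1/2\le\alpha\le1/\lambda$.

We determine the optimal constant
$$
C_m(\alpha)=\sup\,\min\{\Theta_n(x),\dots,\Theta_{n+m-1}(x)\},
$$
where the supremum runs over all $G_q$-irrational $x$ and all $n\ge0$. We do so for all $q$, all $m$, and all $\alpha>0$ for which the underlying map is expanding, that is, for which $a,b\le1$. We first state the explicit case. Put
$$
\kappa=\begin{cases}\frac{2-\lambda}{2+\lambda}&\text{if $q$ is even,}\\[2pt]
\frac{2-\lambda}{(1+\rho)^2}&\text{if $q$ is odd,}\end{cases}
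\qquad
\kappa_k=\begin{cases}\rho^2\kappa^k&\text{if $k$ is even,}\\ \kappa^k&\text{if $k$ is odd,}\end{cases}
$$
$$
\delta(y)=\frac{\rho(\rho-y)}{1+\rho y},\qquad
\Gamma_k(y)=\frac{(1+\kappa_k)(1-\delta(y)/\kappa_k)}{1+\delta(y)} .
$$
If $a>\rho$, which happens only for odd $q$, put also
$$
a'=\frac{1+(\lambda-1)a}{1+a},\qquad
\beta_m=\begin{cases}a/(1+a^2)&\text{if }m<q,\\ \Hq&\text{if }m\ge q.\end{cases}
$$

\begin{Theorem}\label{th:closed}
Let $q\ge3$, $1/2\le\alpha\le1/\lambda$, $m\ge q/2$ and $k=\lceil 2m/(q-2)\rceil-1$.
\begin{enumerate}
\item[(i)] If $a\le\rho$, then
$$
C_m(\alpha)=\Hq\max\Bigl\{1+\kappa_k\frac{\delta(a)}{\delta(\lambda/2)},\ \Gamma_k(a)\Bigr\},
$$
and the supremum is not attained. In particular $C_m(1/2)=\Hq(1+\kappa_k)$.
\item[(ii)] If $a>\rho$, then $C_m(\alpha)=\max\{\Hq\Gamma_k(a'),\ \beta_m\}$.
\end{enumerate}
\end{Theorem}

For $q=3$ this gives the constants of Vahlen, Borel and Tong. For $q=2p$ the $j$th constant of \cite{KSS1} equals $\frac12(1+\kappa^j)$, and we find that it is optimal precisely for $j(p-1)<m\le(j+1)(p-1)$. So a block can be one term shorter than in \cite{KSS1}, and for $q=4$ the constant given there is not optimal. The term $\Gamma_k(a)$ explains the threshold in \cite{KS}, where one instance of it ($q=4$, $m=3$) is computed as an example.

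In general, $C_m(\alpha)$ is read off from the orbits of the endpoints of $[-b,a)$. These give sequences $\cL$, $\cR(y)$ and $\cR^\flat$, defined by explicit recursions in Section~\ref{sec:orbits}. For a sequence $\mathcal S$, let $\Phi_m(\mathcal S)$ be the supremum of the minima of $m$ consecutive terms, or $0$ if $\mathcal S$ has fewer than $m$ terms.

\begin{Theorem}\label{th:main}
Let $q\ge3$, $m\ge1$, $\alpha>0$ and $1-1/\lambda\le\alpha\le1/\lambda$.
\begin{enumerate}
\item[(i)] If $a\le\rho$, then $C_m(\alpha)=\max\{\Phi_m(\cL),\ \Phi_m(\cR(a))\}$.
\item[(ii)] If $a>\rho$, then $C_m(\alpha)=\max\{\Phi_m(\cR^\flat),\ \Phi_m(\cR(a')),\ \beta_m\}$.
\end{enumerate}
\end{Theorem}

For all $\alpha$ outside a set of Hausdorff dimension zero, and for all $\alpha\ge1-\rho/\lambda$, the right-hand side is a maximum over an explicit finite list of blocks. Finally, we find the limit of the spectrum and the exact range of the Borel-type theorem. The slope $\omega(\alpha)$ and the function $M$ are defined in the next section.

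\begin{Theorem}\label{th:borel}
\begin{enumerate}
\item[(i)] For $\alpha$ as in Theorem~\ref{th:main},
$$
\lim_{m\to\infty}C_m(\alpha)=\max_x\,\liminf_{n\to\infty}\Theta_n(x)=\frac1{M(\omega(\alpha))}.
$$
\item[(ii)] Let $0<\alpha\le1/\lambda$. Every $G_q$-irrational $x$ has $\Theta_n\le\Hq$ for infinitely many $n$ if and only if $\alpha>1-\rho/\lambda$.
\end{enumerate}
\end{Theorem}

For $q\ge4$ and $\alpha<1-1/\lambda$ we do not determine $C_m(\alpha)$. An example at the end shows that the formula of Theorem~\ref{th:main} can fail there.

Our upper bounds come from comparing sums of digits with a linear function, and do not use the shape of the natural extension. The use of expansions with negative signs for $\alpha$-continued fractions is familiar from \cite{KSSt}; for Hecke groups see \cite{GH}. The order properties of Sturmian sequences are classical \cite{BS,Lo}, and related words organize the parameters of another family of continued fractions in \cite{CIT}.

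\section{$\alpha$-Rosen continued fractions}

Write $q=2p$ or $q=2h+3$, and put $g=\lfloor q/2\rfloor$. Note that $\lambda/2<\rho\le1$. For $0<\alpha\le1/\lambda$ and nonzero $x\in[-b,a)$ let
$$
T_\alpha(x)=1/|x|-d\lambda,
$$
where the digit $d\ge1$ is the integer for which $T_\alpha(x)\in[-b,a)$; see \cite{DKS,KSS2}. Let $t_n=T_\alpha^n(x)$. We call $x$ \emph{$G_q$-irrational} if no $t_n$ vanishes, which excludes only countably many numbers. Let $\varepsilon_n$ and $d_n$ be the sign and the digit of $t_{n-1}$. The convergents $R_n/S_n$ have denominators $S_{-1}=0$, $S_0=1$ and $S_n=d_n\lambda S_{n-1}+\varepsilon_nS_{n-2}$, and $\Theta_n=S_n^2|x-R_n/S_n|$. With $v_n=S_{n-1}/S_n$ one has the usual formulas
\begin{equation}\label{eq:Theta}
\frac1{v_n}=d_n\lambda+\varepsilon_nv_{n-1},\qquad
\Theta_{n-1}=\frac{v_n}{1+t_nv_n},\qquad \Theta_n=\frac{|t_n|}{1+t_nv_n}.
\end{equation}

\subsection{Expansions with negative signs}
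For a word $u=u_1\cdots u_n$ of positive integers, let $\val{u;y}=y_0$, where
$$
y_n=y,\qquad 1/y_{i-1}=u_i\lambda-y_i .
$$
We call the $y_i$ the \emph{tails}, and write $\val u=\val{u;0}$. Exponents denote repetition of digits. With $B_j=\sin(j\pi/q)/\sin(\pi/q)$, induction gives
\begin{equation}\label{eq:run}
\val{1^jd;y}=\frac{B_{j+1}+zB_j}{B_{j+2}+zB_{j+1}},\qquad z=(d-1)\lambda-y .
\end{equation}
This is a M\"obius map of determinant $1$ in $y$. In particular
$$
P(y):=\val{1^g;-y}=\val{1^{g-1}2;\lambda-y}=
\begin{cases}\frac{2+\lambda y}{\lambda+2y}&\text{if $q$ is even,}\\[3pt]
\frac{1+(\lambda-1)y}{1+y}&\text{if $q$ is odd.}\end{cases}
$$
The map $P$ decreases and fixes $\rho$, and $a'=P(a)$. For odd $q$ we often use $B_{h+1}=B_{h+2}=(2-\lambda)^{-1/2}$ and $\val{1^h}=B_h/B_{h+1}=\lambda-1$.

Call a word or sequence \emph{legal} if it does not contain $1^{q-2}$.

\begin{Lemma}\label{lem:order}
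\begin{enumerate}
\item[(i)] The values of the prefixes of a legal sequence $u$ increase strictly to a limit $\val u\in(0,\lambda]$. Moreover $\val{u_1\cdots u_n;y}\to\val u$, uniformly in $u$ and $y$, provided that all tails lie in $[0,\lambda]$.
\item[(ii)] If two expansions with tails in $[0,\lambda]$ first differ at place $k$, then the one with the smaller $k$th digit has the larger value, provided that its $k$th tail is nonzero.
\item[(iii)] If $U$ is a legal word with last digit at least $2$, then $F(y)=\val{U;y}$ is increasing and convex on $[0,\lambda]$. The function $y-F(y)$ increases strictly and vanishes at $\val{U^\infty}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $j\le q-3$, $d\ge2$ and $0\le y\le\lambda$. Then \eqref{eq:run} is positive and at most $B_{j+1}/B_{j+2}\le\lambda$, and its denominator is at least $1+\lambda-y$. So this increasing convex map sends a subinterval of $[0,\lambda]$ of length $\ell$ to one of length at most $\ell/(1+\ell)$. Composing such maps gives (i) and (iii). For (ii), $u_k<u_k'$ and $y_k>0$ give $u_k\lambda-y_k<u'_k\lambda-y_k'$.
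\end{proof}

We often apply (ii) to partial sums: if no partial sum of $u$ exceeds the corresponding partial sum of $u'$, then $\val u\ge\val{u'}$.

\subsection{Mechanical sequences}
For $\omega>(q-1)/(q-2)$ and $0\le\eta<1$, the \emph{mechanical sequence} of slope $\omega$ and intercept $\eta$ is
$$
u_i=\lfloor\eta+i\omega\rfloor-\lfloor\eta+(i-1)\omega\rfloor,\qquad i\in\Z .
$$
It is legal. It is periodic for rational $\omega$ and Sturmian otherwise. Put
$$
s(\eta)=\val{u_1u_2\cdots},\qquad v(\eta)=\val{u_0u_{-1}\cdots},\qquad
M(\omega)=\sup_\eta\Bigl(\frac1{v(\eta)}-s(\eta)\Bigr).
$$
These two expansions have partial sums $\lfloor k\omega+\eta\rfloor$ and $\lceil k\omega-\eta\rceil$. Let $\sigma$, $V$ and $\bar\sigma$ be the values of the sequences with partial sums $\lfloor k\omega\rfloor$, $\lceil k\omega\rceil$ and $\lceil k\omega\rceil-1$, respectively. By Lemma~\ref{lem:order}, $s(\eta)$ is non-increasing in $\eta$, and
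\begin{equation}\label{eq:mech}
s(\eta)\le\sigma\le\bar\sigma,\qquad V\le v(\eta)\le\sigma,\qquad 1/V=\lambda+1/\bar\sigma .
\end{equation}
As a function of $\omega$, $\sigma$ is decreasing and right-continuous, with left limit $\bar\sigma$. It tends to $\val{(1^{q-3}2)^\infty}=\lambda$ as $\omega\downarrow(q-1)/(q-2)$. Both $s(\eta)$ and $v(\eta)$ decrease strictly in $\omega$, and for rational $\omega$ the supremum $M(\omega)$ is attained. Hence $M$ is strictly increasing.

For $\omega_q=q/(q-2)$ and $\eta=0$ we have $u_1u_2\cdots=W^\infty$, where
$$
W=1^{p-2}2\quad(q\text{ even}),\qquad W=1^h2\,1^{h-1}2\quad(q\ge5\text{ odd}),\qquad W=3\quad(q=3).
$$
Let $N$ be the length of $W$.

\begin{Lemma}\label{lem:periodic}
For $\omega=\omega_q$ one has $\sigma=\lambda-\rho$, $\bar\sigma=\rho$ and $M=1/\Hq$. After the last digit of $W$ the pair $(s,1/v)$ equals $(\lambda-\rho,\lambda+1/\rho)$. For odd $q\ge5$, after the other digit $2$ it equals $(\lambda-1/\rho,\lambda+\rho)$.
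\end{Lemma}

\begin{proof}
For even $q$, $P(1)=1$ gives $\val{W;\lambda-1}=\lambda-1$. For odd $q\ge5$, the identities $P(\rho)=\rho$ and $P(1/\rho)=\lambda-\rho$ give
$$
\val{1^{h-1}2;\lambda-\rho}=\lambda-1/\rho,\qquad \val{1^h2;\lambda-1/\rho}=\lambda-\rho .
$$
For $q=3$ one has $\val{3^\infty}=1-\rho$. These identities give the values of $s$. They also give those of $v$, since the reversed periodic sequence is a shift of the original one. Thus $1/v-s=\rho+1/\rho$ after a digit greater than $1$, while $1/v-s<\lambda<2$ after a digit $1$.
\end{proof}

\subsection{The orbits of the endpoints}\label{sec:orbits}
Let $\omega(\alpha)=\omega_q$ if $b\le\rho$. Otherwise let $\omega(\alpha)<\omega_q$ be the least $\omega$ with $\sigma\le b$. From now on $\omega=\omega(\alpha)$ and $M=M(\omega)$. Then
\begin{equation}\label{eq:slope}
\max\{b,\rho\}\le\bar\sigma,\qquad 1/M\ge\Hq,\qquad \sigma\le b\iff a\le\rho .
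\end{equation}
Put $e_i=E_i-E_{i-1}$, where $E_i=\lfloor i\omega\rfloor$ for $i\le0$ and $E_i=\lceil i\omega\rceil-1$ for $i\ge1$. This two-sided sequence is legal, with $\val{e_1e_2\cdots}=\bar\sigma$ and $\val{e_0e_{-1}\cdots}=V$.

\begin{Definition}
Given $(\hat s_0,\hat v_0)$, define
\begin{equation}\label{eq:rec}
\frac1{\hat s_{i-1}}=e_i\lambda-\hat s_i,\qquad \frac1{\hat v_i}=e_i\lambda-\hat v_{i-1},\qquad
\theta_i=\frac{\hat s_i}{1-\hat s_i\hat v_i}.
\end{equation}
The sequence $(\theta_i)$ stops just before the first $i\ge1$ with $\hat s_i\le0$, if there is one. We write $\cL$ for the sequence given by $(b,V)$, with all negative indices included. We write $\cR(y)$ for the sequence given by $(y,0)$, with indices $i\ge0$. For $a>\rho$, $\cR^\flat$ consists of the terms $\theta_0,\dots,\theta_h$ of $\cR(a)$.
\end{Definition}

All terms are positive, because $\hat s_0\hat v_0<1$ and $1/\hat s_{i-1}-\hat v_{i-1}=1/\hat v_i-\hat s_i$.

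\section{Tong's spectrum for $\alpha\le\rho/\lambda$}

\subsection{Blocks of large approximation coefficients}
In this subsection we assume only that $a,b\le1$, so that the results also apply in Section~\ref{sec:odd}. Note that $\sigma\le1$, and that $\omega=\omega_q$ if $q$ is even.

\begin{Lemma}\label{lem:sign}
If $t_n>0$, then $\min\{\Theta_{n-1},\Theta_n\}<a/(1+a^2)$. If this minimum exceeds $\Hq$, then $t_n>\rho$ and $v_n>\rho$.
\end{Lemma}

\begin{proof}
Let $y=\min\{t_n,v_n\}<a$. By \eqref{eq:Theta} the minimum is at most $y/(1+y^2)$, which is increasing on $[0,1]$.
\end{proof}

Call a block $\Theta_n,\dots,\Theta_{n+m-1}$ \emph{one-sided} if $t_{n+1},\dots,t_{n+m-1}$ are negative. For such a block let $n_0\le n$ be the last index with $t_{n_0}>0$, or $0$ if there is none. Put $l=n+m-1-n_0$, and renumber $d_{n_0+1},\dots,d_{n_0+l}$ as $d_1,\dots,d_l$. The \emph{chain} of the block consists of the numbers
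$$
s_i=|t_{n_0+i}|,\qquad w_i=\val{d_i\cdots d_1},\qquad \vartheta_i=\frac{s_i}{1-s_iw_i}\qquad(0\le i\le l),
$$
where $w_0=0$. Here $0<s_i\le b$ for $i\ge1$, while $s_0\le b$ or $s_0<a$. Since $\val{1^g}\ge1$, the word $d_1\cdots d_l$ does not contain $1^g$, and so it is legal. We have
\begin{equation}\label{eq:mu}
\mu_i:=\frac1{\vartheta_{i-1}}=\frac1{s_{i-1}}-w_{i-1}=d_i\lambda-s_i-w_{i-1}=\frac1{w_i}-s_i,
\end{equation}
and these numbers are positive by induction. Also $0<v_{n_0+i}\le w_i<\lambda$ for $i\ge1$, and hence
$$
\Theta_{n_0+i}\le\vartheta_i,
$$
with equality if $n_0=0$. (Applied to one chain after another, this also shows that $v_n\ge0$ and $1+t_nv_n>0$ for all $n$.) The block corresponds to the indices $l-m<i\le l$. We study it by means of the discrepancies
$$
D_i=d_1+\dots+d_i-i\omega .
$$

\begin{Lemma}\label{lem:lower}
In a chain, $D_j-D_i\ge-1$ for $i<j$, and $w_i\le\min\{1,\bar\sigma\}$ for all $i$. If $a>\rho$ and $l\ge g$, then $s_0\le a'<\rho$.
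\end{Lemma}

\begin{proof}
If $l\ge g$, then $d_1\cdots d_g$ is lexicographically at least $1^{g-1}2$, and $s_g\le b$. So $s_0\le P(a)$, which gives the last claim.

Compare $d_{i+1}\cdots d_j$ with $e_1\cdots e_{j-i}$. The former word is not lexicographically smaller. Indeed, $s_i\le\bar\sigma$ by \eqref{eq:slope} and the last claim, except possibly when $i=0$, $a>\rho$ and $l<g$; and in that case the latter word consists of ones. If the words agree, then $D_j-D_i\ge-1$. If they first differ at place $k$, then $D_{i+k}\ge D_i$, and we conclude by induction on $j-i$.

It follows that the $k$th partial sum of $d_i\cdots d_1$ is at least $\lceil k\omega\rceil-1$, so that $w_i\le\bar\sigma$. For even $q$ we have $\bar\sigma=1$. For odd $q$, the absence of $1^g$ and \eqref{eq:run} give $w_i\le B_g/B_{g+1}=1$.
\end{proof}

A bound in the other direction holds wherever the coefficients are large. Its proof needs the following estimate.

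\begin{Lemma}\label{lem:F}
Let $U$ be a factor of a mechanical sequence of slope $\omega$, with last digit $\lceil\omega\rceil$, and let $F(y)=\val{U;y}$. Then $F(1)+F'(1)\le1$.
\end{Lemma}

\begin{proof}
If $q=3$, then $U$ ends in $3$. So $F(1)$ is a rational number less than $1$. If $Q$ is its denominator, then $F(1)\le1-1/Q$ and $F'(1)=1/Q^2$.

If $q\ge4$, then $U$ is a concatenation of words $1^{i-1}2$ with $1\le i\le(q-1)/2$. For even $q$ this follows from $\omega=\omega_q$, and for odd $q$ from $\sigma\le1$. By monotonicity and convexity the desired inequality is preserved under composition. So let $U=1^{i-1}2$. With $Q_i=B_{i+1}+(\lambda-1)B_i$ we have $F(1)=Q_{i-1}/Q_i$ and $F'(1)=Q_i^{-2}$, and we need
$$
Q_i(Q_i-Q_{i-1})\ge1 .
$$
For real $i\in[1,(q-1)/2]$ both factors are positive sinusoids, so the product is log-concave. At $i=1$ it equals $(2\lambda-1)(2\lambda-2)>1$. At $i=(q-1)/2$ it equals $\lambda(\lambda-1)$, which is at least $1$ for $q\ge5$. For $q=4$ only $i=1$ occurs.
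\end{proof}

\begin{Proposition}\label{prop:key}
If $D_j-D_i\ge1$ for some indices $i<j$ of a chain, then
$$
\min\{\vartheta_i,\dots,\vartheta_{j-1}\}\le1/M .
$$
\end{Proposition}

\begin{proof}
Pass to a shortest subinterval with the same property and renumber it as $0,\dots,n$, with $D_0=0$. Now $w_0$ need not vanish, but $w_0$ and $s_n$ are at most $y:=\min\{1,\bar\sigma\}$. We must show that $\max\{\mu_1,\dots,\mu_n\}\ge M$.

By minimality,
\begin{equation}\label{eq:minimal}
0<D_i<1\quad\text{and}\quad 0<D_n-D_i<1\qquad(0<i<n).
\end{equation}
So for $0<i<n$ the first $i$ digits and the last $i$ digits both have sum $\lceil i\omega\rceil$. Thus $d_1\cdots d_n$ is a palindrome. If $D_n\ge2$, then $n=1$ and $\mu_1\ge(\lceil\omega\rceil+2)\lambda-2\ge\lceil\omega\rceil\lambda\ge M$. We may therefore assume that $1\le D_n<2$.

Fix an intercept $\eta_0$. Choose $k\in\{1,\dots,n\}$ so that the fractional part $\eta=\{\eta_0-k\omega\}$ is least. Let $(u_i)$ be the mechanical sequence of intercept $\eta$, and put
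$$
s_i'=\val{u_{i+1}u_{i+2}\cdots},\qquad v_i'=\val{u_iu_{i-1}\cdots},\qquad \mu_i'=1/v_i'-s_i' .
$$
Then $\mu_k'=1/v(\eta_0)-s(\eta_0)$. As $\eta_0$ is arbitrary, it suffices to prove that $\mu_i\ge\mu_i'$ for $1\le i\le n$.

We claim that $\eta<D_i$ for $0<i<n$. Otherwise, by \eqref{eq:minimal}, both
$$
\{\eta+i\omega\}=\eta-D_i\quad\text{and}\quad\{\eta+(i-n)\omega\}=\eta-D_i+D_n-1
$$
are smaller than $\eta$. Since one of $k-i$ and $k-i+n$ lies in $\{1,\dots,n\}$, this contradicts the choice of $k$. Now
$$
u_1+\dots+u_i=d_1+\dots+d_i+\lfloor\eta-D_i\rfloor .
$$
So the first $n-1$ digits $u_i$ are those of the word $U=(d_1-1)d_2\cdots d_n$. In particular $v_i'\ge w_i$ for $0<i<n$.

Next we show that $\mu_n\ge\mu_n'$. Suppose first that $\eta<D_n-1$. Then $u_n=d_n-1$ if $n\ge2$, and $u_1=d_1-2$ if $n=1$. In both cases \eqref{eq:mu} gives $\mu_n-\mu_n'\ge\lambda-s_n\ge0$.

Suppose now that $\eta\ge D_n-1$. Then $u_1\cdots u_n=U$, and this word ends in $\lceil\omega\rceil$. Let $F=\val{U;\cdot\,}$ and let $f$ be its fixed point. As $\{\eta+n\omega\}\le\eta$, we have $s_n'\ge s_0'=F(s_n')$. Hence $f\le s_n'\le\sigma\le y$. Since $d_1\cdots d_n$ is a palindrome, $1/w_n=\lambda+1/F(w_0)$. Together with \eqref{eq:mech} this gives
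$$
\mu_n\ge\lambda+\frac1{F(y)}-y,\qquad \mu_n'\le\lambda+\frac1y-f .
$$
By convexity and Lemma~\ref{lem:F},
$$
y-F(y)\ge(1-F'(1))(y-f)\ge F(1)(y-f)\ge yF(y)(y-f).
$$
Dividing by $yF(y)$, we again find $\mu_n\ge\mu'_n$.

Finally, let $0<i<n$ and suppose that $\mu_{i+1}\ge\mu_{i+1}'$. By \eqref{eq:mu},
$$
v_i'-w_i\ge\frac{s_i-s_i'}{s_is_i'},\qquad
\mu_i-\mu_i'=\frac{v_i'-w_i}{v_i'w_i}-(s_i-s_i').
$$
Since $v_i'\ge w_i$, and $s_i,s_i',w_i,v_i'$ all lie in $(0,1]$, it follows that $\mu_i\ge\mu_i'$. Downward induction completes the proof.
\end{proof}

The digits of a block of large coefficients are now determined up to a shift.

\begin{Proposition}\label{prop:digits}
Suppose that $\vartheta_i>1/M$ for $l-m<i\le l$. Let $r$ be the last index in $\{0,\dots,l\}$ at which $D_i$ is maximal. Then $w_r<V$, and
$$
d_i=e_{i-r}\qquad\text{for }\min\{r,l-m+1\}<i\le l .
$$
\end{Proposition}

\begin{proof}
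For $k\ge1$, Lemma~\ref{lem:lower} gives $-1\le D_{r+k}-D_r<0$. So $d_{r+1}+\dots+d_{r+k}=\lceil k\omega\rceil-1$. Likewise $D_r-D_{r-k}\ge0$ gives $d_r+\dots+d_{r-k+1}\ge\lceil k\omega\rceil$, whence $w_r<V$. If $r-k>l-m$, then $D_r-D_{r-k}<1$ by Proposition~\ref{prop:key}, and the last sum equals $\lceil k\omega\rceil$.
\end{proof}

\subsection{The optimal constants}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Since $b\ge\sigma$, comparison with the mechanical sequence of intercept $0$ shows that the terms of $\cL$ with negative index are at least $1/M$. So $\Phi_m(\cL)\ge1/M$, and for the upper bound we need only consider a block whose terms all exceed $1/M$. It is one-sided by Lemma~\ref{lem:sign}. Take $r$ as in Proposition~\ref{prop:digits}.

The recursions \eqref{eq:rec} preserve order, both forwards and backwards. If $s_r\le b$, comparison with $\cL$ therefore gives $s_i\le\hat s_{i-r}$ and $w_i<\hat v_{i-r}$ throughout the block. If $s_r>b$, then $r=0$ and $s_0<a$, and comparison with $\cR(a)$ gives $s_i<\hat s_i$ and $w_i=\hat v_i$. In either case the block is strictly smaller, term by term, than a block of $\cL$ or of $\cR(a)$.

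For the lower bound we check that $\hat s_i\le b$ for all $i\ne0$. As $\hat s_0\le\bar\sigma$, we have
\begin{equation}\label{eq:tails}
\hat s_i\le\val{e_{i+1}e_{i+2}\cdots}\le\sigma\qquad(i\ge1),
\end{equation}
and $\sigma\le b$. In $\cL$ we also have $\hat s_{-k}=\val{U;b}$ with $U=e_{1-k}\cdots e_0$. The $j$th partial sum of $U$ is at least $\lfloor j\omega\rfloor$, and the last one is $\lceil k\omega\rceil$. If $k\omega\notin\Z$, this gives $\hat s_{-k}<\sigma$. If $k\omega\in\Z$, then $\val{U^\infty}=\sigma\le b$, and Lemma~\ref{lem:order}(iii) gives $\hat s_{-k}\le b$.

Consequently, a $G_q$-irrational $x$ slightly smaller than $a$ has the digits $e_1,e_2,\dots$ and negative remainders, up to any given index of $\cR(a)$. Its coefficients tend to the terms of $\cR(a)$ as $x\uparrow a$. For $\cL$ take $x$ slightly larger than $-\hat s_{-K}$. Let first $x\downarrow-\hat s_{-K}$ and then $K\to\infty$. Since $\val{e_i\cdots e_{1-K}}\to\hat v_i$, we get $\Theta_{K+i}(x)\to\theta_i$ for each index $i$ of $\cL$.
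\end{proof}

\begin{Remark}
Let $\omega$ be rational with denominator $n$. For $i\le0$ we have $\hat v_{i-n}=\hat v_i$ and $\hat s_{i-n}\le\hat s_i$. Further, $e_{n+1}=e_1+1$ and $e_{i+n}=e_i$ for $i\ge2$. So Lemma~\ref{lem:order} and \eqref{eq:tails} give $\hat v_{i+n}\le\hat v_i$ and $\hat s_{i+n}\le\hat s_i$ for $i\ge1$. Thus only the blocks that meet the indices $-n<i\le n$ are needed to compute $\Phi_m$. The same holds for $\cR(a')$.

If $\omega$ is irrational, then $b=\sigma<1$. There are $O(n^2)$ possibilities for the first $n$ digits of $\sigma$, and two values below $b_0<1$ that share these digits differ by at most $b_0^{2n}$. Hence these $\alpha$ form a set of Hausdorff dimension zero.
\end{Remark}

\section{Tong's spectrum for odd indices and $\alpha>\rho/\lambda$}\label{sec:odd}

In this section $q=2h+3$ and $\rho<a\le1$. So $g=h+1$, $\omega=\omega_q$ and $\lambda-1\le b<\sigma<\lambda/2$. The sequence $e_1e_2\cdots$ equals $1^h2\,W^\infty$. Its first $N$ digits are $1^h2\,1^h$, which is $W$ with its last digit lowered by $1$. Blocks of large coefficients need no longer be one-sided.

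\begin{Lemma}\label{lem:twosided}
Suppose that $t_n>\rho$ and $v_n>\rho$. Then $n\ge g$, the digits $d_{n-h},\dots,d_{n+g}$ equal $1$, and $t_{n\pm j}<0$ for $1\le j\le h$. Moreover $0<t_{n\pm g}<\rho$.
\end{Lemma}

\begin{proof}
Write $t_n=P(\tau)=\val{1^g;-\tau}$ with $0<\tau<\rho$. The intermediate tails lie between $0$ and $\val{1^h}=\lambda-1\le b$. So this is the start of the $T_\alpha$-expansion of $t_n$, and $t_{n+g}=\tau$.

For the past, let $u$ consist of $d_n$ followed by the digits of the chain ending at $t_{n-1}$, in reverse order. Then $\val u\ge v_n>\rho=\val{e_1e_2\cdots}$. So $u$ differs from $e_1e_2\cdots$ at some place, and has the smaller digit at the first such place. Hence either $u$ begins with $1^g$, or $u$ begins with $1^h2\,1^h$ and has more than $N$ digits. In the second case $t_{n-N}<0$, and Lemma~\ref{lem:order}(iii) gives the contradiction
$$
|t_{n-N}|=\val{W;\lambda-t_n}>\lambda-t_n>b .
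$$
In the first case $|t_{n-g}|=P(t_n)\in(\lambda/2,\rho)$. As $b<\lambda/2$, this forces $t_{n-g}>0$.
\end{proof}

To show that $\beta_m$ is sharp we use one known fact. For odd $q$ and $\rho<a\le1$, the domain of the natural extension of $T_\alpha$ contains $[\rho,a)\times[0,1]$, and for almost every $x$ the sequence $(t_n,v_n)$ is distributed over this domain with density proportional to $(1+tv)^{-2}$. See \cite{DKS} for $q\ge5$, and \cite{N} and \cite[Chapter~4]{IK} for $q=3$.

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Consider a block whose terms all exceed $\Hq$. If it is not one-sided, it contains $\Theta_{n-1}$ and $\Theta_n$ for some $n$ with $t_n>0$. By Lemmas~\ref{lem:sign} and~\ref{lem:twosided} it is then part of $\Theta_{n-g},\dots,\Theta_{n+g-1}$. So $m\le2g=q-1$, and its minimum is less than $\beta_m$.

If the block is one-sided, take $r$ as in Proposition~\ref{prop:digits}. For $r=0$ the block is bounded term by term by a block of $\cR^\flat$ if $l\le h$. If $l\ge g$ it is bounded by a block of $\cR(a')$, by Lemma~\ref{lem:lower}. For $r\ge1$ we have $\mu_r>1/V-\sigma=1/\Hq$, so the block begins at or after $r$. Since $s_r<\sigma$, the digits after $r$ cannot begin with $e_1\cdots e_N$. So they form a prefix of $W$. Now $\cR(a')$ has $\hat s_g=b\ge s_r$ and $\hat v_g=1/(\lambda+1)>V>w_r$, and it continues with the digits of $W$. Thus it bounds the block in this case too. This proves the upper bound.

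The sequences $\cR^\flat$ and $\cR(a')$ are approximated by letting $x\uparrow a$ and $x\uparrow a'$, once we know that $\hat s_i\le b$ for $i\ge1$. For $i\le h$ we have $\hat s_i\le\lambda-1$, because $\hat s_0\le1$. In $\cR(a')$ the numbers $b=\hat s_g,\hat s_{g+N},\hat s_{g+2N},\dots$ decrease, by Lemma~\ref{lem:order}(iii). For all other $i>g$, the sequence $e_{i+1}e_{i+2}\cdots$ begins with fewer than $h$ ones, and $\hat s_i\le\lambda-1$ by \eqref{eq:tails} and \eqref{eq:run}.

It remains to show that $C_m(\alpha)\ge\beta_m$. With the digits and signs of Lemma~\ref{lem:twosided} and $(t,v)=(t_n,v_n)$, formula \eqref{eq:Theta} yields
$$
\Theta_{n+j}=\frac{(B_{j+1}+vB_j)(tB_{j+1}-B_j)}{1+tv}\qquad(0\le j\le h).
$$
Interchanging $t$ and $v$ gives $\Theta_{n-1-j}$. For $t=v=y\in[\rho,1]$ the numerator is log-concave in $j$. It equals $y$ at $j=0$, and at $j=h$ it equals
$$
y+\frac{\lambda-1}{2-\lambda}\bigl(y^2+(2-\lambda)y-1\bigr)\ge y .
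$$
So all these values are at least $y/(1+y^2)$. By the fact quoted above, $(t_n,v_n)$ can be arbitrarily close to $(a,a)$. Hence $C_m(\alpha)\ge a/(1+a^2)$ for $m\le q-1$.

Finally, $x=\rho=P(\rho)$ has period $g$, and $v_{ng}=P^n(0)\to\rho$. The same computation with $y=\rho$ gives $\liminf\Theta_n(\rho)=\Hq$. So $C_m(\alpha)\ge\Hq$ for all $m$.
\end{proof}

\section{The constants in closed form}\label{sec:closed}

Let $\omega=\omega_q$ and $\Lambda=(q-2)/2$. We evaluate $\cR(y)$ for $\lambda/2\le y\le\rho$, and $\cL$ for $\lambda/2\le a\le\rho$. We drop the hats from the notation.

Since $\sigma\le b\le\lambda/2=\val{e_1\cdots e_N}$, the last term of $\cL$ is $\theta_{N-1}$. So $\cL$ involves only digits of the periodic sequence of Lemma~\ref{lem:periodic}. The same holds for $\cR(y)$ once we replace $(1/s_0,v_0,e_1)$ by $(1/y+\lambda,\lambda,e_1+1)$, which changes no $\theta_i$. In each case let $s_i^*,v_i^*,\theta_i^*$ be the quantities that belong to the two-sided periodic sequence with these digits. For $\cR(y)$ we have $1/s_0^*=\lambda+1/\rho$ and $v_0^*=\lambda-\rho$. Put
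$$
\xi_i=\frac{1-s_i/s_i^*}{1-s_iv_i^*},\qquad \zeta_i=\frac{v_i-v_i^*}{1/s_i^*-v_i}.
$$
Substitution in \eqref{eq:rec} gives
\begin{equation}\label{eq:cross}
\theta_i=\theta_i^*\,\frac{(1-\xi_i)(1+\zeta_i)}{1+\xi_i\zeta_i},\qquad
\xi_i=\frac{\xi_{i-1}}{s_i^*v_i^*},\qquad \zeta_i=s_i^*v_i^*\,\zeta_{i-1}.
\end{equation}
Here $s_i^*v_i^*<1$, and $1-\xi_i$ has the sign of $s_i$.

For $k\ge0$, the $k$th \emph{critical index} is $\lfloor k\Lambda\rfloor$ in $\cR(y)$, and $N-1-\lfloor k\Lambda\rfloor$ in $\cL$. These are the indices that precede a periodic digit greater than $1$. By Lemma~\ref{lem:periodic}, $\theta_i^*=\Hq$ at critical indices, and $\theta_i^*>\Hq$ elsewhere.

\begin{Lemma}\label{lem:critical}
At the $k$th critical index, $\cL$ has the term $\Hq(1+\kappa_k\delta(a)/\delta(\lambda/2))$, and $\cR(y)$, if it extends that far, has the term $\Hq\Gamma_k(y)$.
\end{Lemma}

\begin{proof}
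Let $i$ and $i+j$ be consecutive critical indices. Since $\theta_n^*/\theta_{n-1}^*=s_n^*/v_n^*$ and $\theta^*_i=\theta^*_{i+j}$, we have
$$
\prod_{n=i+1}^{i+j}s_n^*v_n^*=\prod_{n=i+1}^{i+j}(v_n^*)^2=(B_{j+1}+\tau B_j)^{-2},\qquad\text{where }\frac1{v_{i+1}^*}=\lambda+\tau .
$$
For even $q$ we have $(j,\tau)=(p-1,1)$, and the product is $\kappa$. For odd $q$, the pair $(j,\tau)$ is alternately $(h,\rho)$ and $(h+1,1/\rho)$, with products $\kappa/\rho^2$ and $\kappa\rho^2$. (For $q=3$ the first product is empty, and $\kappa=\rho^2$.) So the product between the $k$th and the $(k+1)$st critical index is always $\kappa_{k+1}/\kappa_k$.

In $\cR(y)$ we have $\zeta_0=\rho^2=\kappa_0$ and $\xi_0=\delta(y)/\kappa_0$. Hence $\zeta=\kappa_k$ and $\xi=\delta(y)/\kappa_k$ at the $k$th critical index. In $\cL$ we have $\zeta_i=0$ and
$$
\xi_{-1}=\frac{\sigma-b}{1/V-b}=-\delta(a).
$$
Here $-1$ is the critical index with number $k_0$, where $k_0=1$ for even $q$ and $k_0=2$ for odd $q$. The definition of $\rho$ gives $\kappa_{k_0}=\delta(\lambda/2)$. Now apply \eqref{eq:cross}.
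\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closed}]
Read $\cL$ backwards from its last term, and $\cR(y)$ forwards. By \eqref{eq:cross}, the ratio $\theta_i/\theta_i^*$ is then non-increasing in both sequences. The number $k\ge1$ in the theorem is the largest one with $\lfloor k\Lambda\rfloor<m$. Let $c$ be the value given by Lemma~\ref{lem:critical} for this $k$. Since $m\ge\lceil\Lambda\rceil$, every block of $m$ terms contains a critical index with number at least $k$. So its minimum is at most $c$.

We claim that the first $m$ terms exist and are at least $c$, provided that $c\ge\Hq$. For existence in $\cR(y)$ we show that $\delta(y)\le\kappa_{k+1}$. This says that $\xi\le1$ at the next critical index, so that $s_i>0$ for $i<m$ and $s_m\ge0$. If $k<k_0$, then $\delta(y)\le\delta(\lambda/2)=\kappa_{k+1}$. If $k\ge k_0$, then $\Gamma_k(y)\ge1$ gives $\delta(y)\le\kappa_k^2$, while $\kappa_k\le\rho^2\kappa\le\kappa_{k+1}/\kappa_k$.

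The terms up to the $k$th critical index are at least $c$, by the monotonicity of $\theta_i/\theta_i^*$. Any later term among the first $m$ has $e_{i+1}=1$, so that $1/\theta_i=\lambda-s_{i+1}-v_i\le\lambda$. At the critical index $i$, on the other hand, $1/c\ge2\lambda-s_{i+1}-v_i\ge\lambda$. Indeed, $s_{i+1}\le\rho$ and $v_i\le\lambda-\rho$ in $\cL$, while $s_{i+1}\le\lambda-\rho$ and $v_i\le\rho$ in $\cR(y)$. This proves the claim.

Thus $\Phi_m=c$ if $c\ge\Hq$, and $\Phi_m<\Hq$ otherwise. Since $\lambda/2\le a'<\rho$, both formulas follow from Theorem~\ref{th:main}. In case (i) we have $C_m(\alpha)>\Hq$, and the comparison in the proof of Theorem~\ref{th:main}(i) was strict. So the supremum is not attained.
\end{proof}

\begin{Example}
For short blocks one applies Theorem~\ref{th:main} directly. Take $q=2p$ and $\alpha=1/2$. The last $p$ terms of $\cL$ are
$$
\theta_{j-1}=\frac1{\lambda+2}\Bigl(1+\frac{\sin((4j+1)\pi/2q)}{\sin(\pi/2q)}\Bigr),\qquad 0\le j<p .
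$$
They form a unimodal sequence with least term $\theta_{-1}$. Moreover $\theta_{i-N}\le\theta_i$, and $\cR(a)$ is bounded term by term by $\cL$. So for the even Rosen fractions
$$
C_m(1/2)=\frac1{\lambda+2}\Bigl(1+\frac{\cos((2m-1)\pi/2q)}{\sin(\pi/2q)}\Bigr),\qquad 1\le m\le p .
$$
\end{Example}

\section{Borel-type results}

\begin{proof}[Proof of Theorem~\ref{th:borel}]
Clearly $\liminf\Theta_n(x)\le C_m(\alpha)$ for all $x$ and $m$. If $a>\rho$, then $\delta(a')>0$, and Theorem~\ref{th:closed} gives $C_m(\alpha)=\Hq$ for large $m$. As $\liminf\Theta_n(\rho)=\Hq$, both parts hold in this case. So let $a\le\rho$.

(i) By \eqref{eq:mech} and \eqref{eq:slope}, the number $x=-\sigma$ has negative remainders, and its digits are mechanical of slope $\omega$. Lemma~\ref{lem:order}(i) gives
\begin{equation}\label{eq:extremal}
\liminf_{n\to\infty}\Theta_n(-\sigma)\ge1/M .
\end{equation}
This does not use $b\le1$. Conversely, the digits of a long block of $\cL$ or $\cR(a)$ contain a long factor of a mechanical sequence of slope $\omega$. Any given factor of slope $\omega$ occurs in every sufficiently long one \cite[Chapter~2]{Lo}. By Lemma~\ref{lem:order}(i), the block therefore has a term as close to $1/M$ as we wish. Theorem~\ref{th:main} now gives $\lim C_m(\alpha)\le1/M$.

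(ii) The condition on $\alpha$ says that $b<\rho$. If $b>\rho$, then $\omega<\omega_q$ and $1/M>\Hq$, so $-\sigma$ is a counterexample by \eqref{eq:extremal}. If $b=\rho$, then the coefficients of $x=-\rho$ are the terms of $\cR(\rho)$. These all exceed $\Hq$ by \eqref{eq:cross}, since $\xi_i=0<\zeta_i$.

Let $b<\rho$, and suppose that $\Theta_n>\Hq$ for all large $n$. By Lemma~\ref{lem:sign} we obtain an infinite chain, in which $s_i<\rho$ for all $i$. By Proposition~\ref{prop:key}, $D_j-D_i<1$ for all large $i<j$. So the numbers $D_i\in\frac1N\Z$ have a maximum. If it were attained for the last time at $r$, then Lemma~\ref{lem:lower} would give $d_{r+i}=e_i$ for all $i\ge1$, and so $s_r=\rho$. Hence it is attained at arbitrarily large $r$. For such $r$ we have $-1<D_i-D_r\le0$ for all $i>r$, so that $s_r=\sigma$. Also $w_r<V$, as in Proposition~\ref{prop:digits}. Thus $\mu_r>1/V-\sigma=1/\Hq$, a contradiction.
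\end{proof}

\begin{Example}
For Nakada's $\alpha$-expansions, the spectrum tends to $1/\sqrt5$ exactly when $\alpha\ge(3-\sqrt5)/2$. The slope $5/2$ has $\sigma=(3-\sqrt3)/2$, $\bar\sigma=\sqrt3-1$ and $M=\sqrt3$. So the limit is $1/\sqrt3$ exactly when $2-\sqrt3\le\alpha\le(\sqrt3-1)/2$.
\end{Example}

\begin{Remark}
The hypothesis $b\le1$ cannot simply be dropped from Theorem~\ref{th:main}. Take $q=6$ and $b=\sqrt2$. Then $\omega=4/3$, with $\sigma=\sqrt3-1/\sqrt2$ and $\bar\sigma=M=\sqrt2$. So the formula would give $\lim C_m(\alpha)=1/\sqrt2$. However, the sequence $(1^3\,2\,1\,2)^\infty$, which is not mechanical, has the tails $(7-\sqrt5)/(2\sqrt3)$ and $(5-\sqrt5)/(2\sqrt3)$ after its digits $2$. The first of these is its largest tail, and it is less than $b$. Along the two-sided periodic sequence, $1/v-s$ equals $\sqrt{5/3}$ after a digit $2$, and is less than $\lambda-1/\lambda=2/\sqrt3$ after a digit $1$. Hence $C_m(\alpha)\ge\sqrt{3/5}>1/\sqrt2$ for all $m$.
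\end{Remark}

\end{document}
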